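# A short proof of the high-dimensional limit theorem for the Rayleigh test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rayleigh statistic of $n$ independent uniform directions in $\mathbb R^p$ is asymptotically normal whenever $\min(n,p)\to\infty$. This is the main theorem of Paindaveine and Verdebout on high-dimensional sign tests. We prove it with one second-moment identity and the central limit theorem for i.i.d. variables. Giving the directions independent chi lengths turns the statistic into an exact chi-square variable and, after standardization, changes it by at most $1/n+4/p$ in mean square. The same coupling also yields the companion results on spherical location, serial dependence, independence and sphericity.

*Keywords:* Gaussian coupling; high-dimensional tests; Rayleigh test; sign tests; universal asymptotics

## 1. Introduction

Multivariate sign tests use the observations only through their directions. The oldest of them is the Rayleigh [11] test of uniformity on the sphere, whose statistic is asymptotically chi-square in fixed dimension $p$. Paindaveine and Verdebout [10] showed that this test keeps its asymptotic level when $p$ grows with the sample size $n$ at any rate whatsoever. They called such asymptotics *universal*, and obtained similar results for four other sign tests.

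Several approaches to this result are available. The proof in [10] uses the martingale central limit theorem. It requires the variance of a sum of conditional variances, as well as a Lindeberg condition that is checked through fourth moments. In the language of random walks, the squared length of a sum of isotropic steps was studied by Stam [12] for fixed $n$, by Grundmann [4] with the method of moments, and by Kabluchko and Marynych [7] with martingales. Ebner, García-Portugués and Verdebout [3] recover the result from a theorem on Sobolev statistics, after verifying spectral and fourth-moment conditions.

The work closest to ours is that of Zhao and Feng [15], who treat general elliptical distributions. They replace the signs by independent Gaussian vectors one at a time, bound the Taylor remainders through fourth moments, and then reduce the resulting Gaussian statistic to a weighted chi-square variable.

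In this paper, we build the Gaussian vectors *from the signs themselves*, by giving each sign a random length. The Rayleigh statistic of these vectors is exactly chi-square. Averaging out the lengths returns the original centred statistic, up to a factor that tends to one. Since the two statistics have asymptotically the same variance, they must be close. No martingale, Taylor expansion or fourth moment of an inner product is involved, and all $(n,p)$-regimes are treated at once.

Both ingredients are classical. The polar decomposition of a Gaussian vector is the usual tool for studying high-dimensional spheres (Stam [12], Diaconis and Freedman [2]), and averaging out lengths is familiar from comparisons of Gaussian and Rademacher sums (Ledoux and Talagrand [8], Chapter 4). Comparing a statistic with its conditional expectation through their variances is the projection principle of Hájek [5]; see also van der Vaart [14], Chapter 11. We are not aware of an earlier proof of the theorem that combines them.

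Section 2.1 states the main theorem, and Sections 2.2 and 2.3 state the companion results. The complete proof of the main theorem consists of the elementary Lemma A.1 and the three displays of Appendix B. Appendix C is needed only for the companion results.

## 2. Universal asymptotics for sign tests

Throughout, $p=p_n$ is a sequence of positive integers and limits are taken as $n\to\infty$. The vectors $\mathbf U_1,\dots,\mathbf U_n$ form the $n$th row of a triangular array on the unit sphere $\mathcal S^{p-1}$ of $\mathbb R^p$. We suppress the row index and write $\rho_{ij}=\mathbf U_i'\mathbf U_j$.

### 2.1. Testing uniformity and spherical location

The Rayleigh test rejects uniformity for large values of $R=(p/n)\|\mathbf U_1+\dots+\mathbf U_n\|^2$. The standardized version of this statistic is
$$
R_{\mathcal N}=\frac{R-p}{\sqrt{2p}}=\frac{\sqrt{2p}}{n}\sum_{i<j}\rho_{ij}.
$$
The following is Theorem 2.1 of [10], together with a non-asymptotic bound.

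**Theorem 2.1.** *Let $\mathbf U_1,\dots,\mathbf U_n$ be i.i.d. uniform on $\mathcal S^{p-1}$. For all $n,p\ge1$, there is a variable $Q\sim\chi^2_p$, on a possibly enlarged probability space, such that*
$$
\mathrm E\bigg[\Big(R_{\mathcal N}-\frac{Q-p}{\sqrt{2p}}\Big)^2\bigg]\le\frac1n+\frac4p. \tag{2.1}
$$
*Consequently, $R_{\mathcal N}$ converges in distribution to $\mathcal N(0,1)$ for every sequence $p_n\to\infty$.*

See Appendix B for the proof. As observed in [10], the result carries over to the problem of testing that a rotationally symmetric distribution has a given location $\boldsymbol\theta_0\in\mathcal S^{p-1}$. Let $\mathbf U_i(\boldsymbol\theta_0)$ be the projection of $\mathbf U_i$ onto $\boldsymbol\theta_0^\perp$, normalized to length one.

**Theorem 2.2.** *Let $p_n\to\infty$, and let $\mathbf U_1,\dots,\mathbf U_n$ be i.i.d. with a density on $\mathcal S^{p-1}$ that depends on $\mathbf u$ only through $\mathbf u'\boldsymbol\theta_0$. Then*
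$$
\frac{\sqrt{2(p-1)}}{n}\sum_{i<j}\mathbf U_i(\boldsymbol\theta_0)'\mathbf U_j(\boldsymbol\theta_0)
$$
*converges in distribution to $\mathcal N(0,1)$.*

### 2.2. Testing against serial dependence

The remaining results concern the signs $\mathbf X_i/\|\mathbf X_i\|$ of observations in $\mathbb R^p$. We state them under the assumption that the proofs in [10] use, namely that these signs are i.i.d. uniform. This holds whenever the observations are positive multiples of i.i.d. uniform directions, however dependent the multipliers may be.

For a fixed number $H\ge1$ of lags, the standardized Portmanteau sign statistic of Paindaveine [9] is
$$
T_{\mathcal N}=\sqrt{\frac2H}\,\sum_{h=1}^H\frac{p}{n-h}\sum_{h<s<t\le n}\rho_{s-h,t-h}\,\rho_{st}.
$$

**Theorem 2.3.** *Let $p_n\to\infty$, and let $\mathbf U_1,\dots,\mathbf U_n$ be i.i.d. uniform on $\mathcal S^{p-1}$. Then $T_{\mathcal N}$ converges in distribution to $\mathcal N(0,1)$.*

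### 2.3. Testing independence and sphericity

The next two results cover the independence test of Taskinen, Kankainen and Oja [13] and the sphericity test of Hallin and Paindaveine [6], respectively.

**Theorem 2.4.** *Let $\max(p_n,q_n)\to\infty$. Let $\mathbf U_1,\dots,\mathbf U_n$ and $\mathbf V_1,\dots,\mathbf V_n$ be two independent random samples from the uniform distributions on $\mathcal S^{p-1}$ and $\mathcal S^{q-1}$. Then*
$$
I_{\mathcal N}=\frac{\sqrt{2pq}}{n}\sum_{i<j}\rho_{ij}\,\mathbf V_i'\mathbf V_j
$$
*converges in distribution to $\mathcal N(0,1)$.*

**Theorem 2.5.** *Under the assumptions of Theorem 2.3,*
$$
S_{\mathcal N}=\frac1n\sqrt{\frac{p+2}{p-1}}\,\sum_{i<j}\big(p\rho_{ij}^2-1\big)
$$
*converges in distribution to $\mathcal N(0,1)$.*

## Appendix A: A preliminary lemma

Let $\mathbf U_1,\dots,\mathbf U_n$ be i.i.d. uniform on $\mathcal S^{p-1}$. Independently of the data, take i.i.d. variables $r_1,\dots,r_n\ge0$ with $p\,r_i^2\sim\chi^2_p$, so that $\mathrm E[r_i^2]=1$. Put $m=\mathrm E[r_1]$ and $\mathbf G_i=\sqrt p\,r_i\mathbf U_i$.

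**Lemma A.1.** *(i) The $\mathbf G_i$ are i.i.d. $\mathcal N(\mathbf 0,\mathbf I_p)$. (ii) The $\rho_{ij}$, $i<j$, are uncorrelated, with mean $0$ and variance $1/p$. (iii) $0\le 1-m^2\le2/p$.*

**Proof.** (i) By rotational invariance, the direction of a standard Gaussian vector is uniform and independent of its length. Its squared length is $\chi^2_p$.

(ii) Given $\mathbf U_i$, the variable $\rho_{ij}$ is distributed as a coordinate of $\mathbf U_j$. These $p$ coordinates are symmetric and identically distributed, and their squares sum to one. This gives the mean and the variance. For two distinct pairs, some index $k$ lies in only one of them, and replacing $\mathbf U_k$ by $-\mathbf U_k$ shows that $\mathrm E[\rho_{ij}\rho_{st}]=0$.

(iii) Since $r_1\ge 0$, we have $1-m^2=\mathrm{Var}[r_1]\le\mathrm E[(r_1-1)^2]\le\mathrm E[(r_1^2-1)^2]=2/p$. ∎

## Appendix B: Proofs of Theorems 2.1 and 2.2

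**Proof of Theorem 2.1.** By Lemma A.1(i),
$$
Q:=\Big\|\frac1{\sqrt n}\sum_{i=1}^n\mathbf G_i\Big\|^2=\frac pn\sum_{i=1}^n r_i^2+\frac{2p}n\sum_{i<j}r_ir_j\,\rho_{ij}
$$
is exactly $\chi^2_p$. Hence $Q_{\mathcal N}=(Q-p)/\sqrt{2p}$ satisfies $\mathrm E[Q_{\mathcal N}^2]=1$. Averaging over the $r_i$ and using Lemma A.1(ii) give, respectively,
$$
\mathrm E[Q_{\mathcal N}\mid\mathbf U_1,\dots,\mathbf U_n]=m^2R_{\mathcal N}
\qquad\text{and}\qquad
\mathrm E[R_{\mathcal N}^2]=\frac{2p}{n^2}\binom n2\frac1p=1-\frac1n .
$$
Thus $\mathrm E[Q_{\mathcal N}R_{\mathcal N}]=m^2(1-1/n)$, and expanding the square yields
$$
\mathrm E\big[(R_{\mathcal N}-Q_{\mathcal N})^2\big]=\frac1n+2(1-m^2)\Big(1-\frac1n\Big)\le\frac1n+\frac4p
$$
by Lemma A.1(iii). This is (2.1).

Finally, $Q_{\mathcal N}$ is a standardized sum of $p$ independent $\chi^2_1$ variables, so it converges in distribution to $\mathcal N(0,1)$ as $p\to\infty$. By (2.1) and Slutsky's lemma, so does $R_{\mathcal N}$. ∎

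**Proof of Theorem 2.2.** The distribution of $\mathbf U_i$ is invariant under the orthogonal maps that fix $\boldsymbol\theta_0$. The $\mathbf U_i(\boldsymbol\theta_0)$ are therefore i.i.d. uniform on the unit sphere of $\boldsymbol\theta_0^\perp$, and Theorem 2.1 applies in dimension $p-1$. ∎

## Appendix C: Proofs of Theorems 2.3–2.5

For these statistics, the coupling no longer produces an exact chi-square variable. It does make the $p$ coordinates independent, so that we can reveal them one at a time.

Let $e$ range over the pairs $\{i,j\}$ with $1\le i<j\le n$. Write $g_{ik}$ for the $k$th coordinate of $\mathbf G_i$, and put
$$
\rho_e=\rho_{ij},\qquad r_e=r_ir_j,\qquad y_{e,k}=g_{ik}g_{jk},\qquad\text{so that}\qquad\sum_{k=1}^p y_{e,k}=p\,r_e\rho_e .
$$
The families $(y_{e,k})_e$, $k=1,\dots,p$, are i.i.d., and each is orthonormal in $L^2$. We also have $\mathrm E[\rho_e^4]\le3/p^2$, because $3=\mathrm E[g_{11}^4]=p^2\,\mathrm E[r_1^4]\,\mathrm E[\rho_e^4]$ and $\mathrm E[r_1^4]\ge1$.

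Let $\mathcal F_0$ be a $\sigma$-algebra independent of the $\mathbf G_i$. Let $\mathcal F_k$ be generated by $\mathcal F_0$ and the first $k$ coordinates of all the $\mathbf G_i$. The next lemma is proved by the usual characteristic function argument for martingales (compare Billingsley [1], Section 35).

**Lemma C.1.** *Let $p_n\to\infty$, and let $a_{e,k}$ be $\mathcal F_{k-1}$-measurable. Assume that, for some constant $C$:*

*(a) $\mathrm E[a_{e,k}^4]\le C$ for all $e,k$;*

*(b) each $a_{e,k}$ is independent of $a_{f,k}$ for all but at most $Cn$ pairs $f$;*

*(c) $(n^2p)^{-1}\sum_{e,k}\mathrm E[a_{e,k}^2]\to1$.*

*Then $(n\sqrt p)^{-1}\sum_{e,k}a_{e,k}\,y_{e,k}$ converges in distribution to $\mathcal N(0,1)$.*

**Proof.** Put $D_k=(n\sqrt p)^{-1}\sum_e a_{e,k}y_{e,k}$, $\sigma_k^2=(n^2p)^{-1}\sum_e a_{e,k}^2$ and $v_k=\mathrm E[\sigma_k^2]$. By (a) and (b), we have $v_k=O(1/p)$ and $\mathrm{Var}[\sigma_k^2]=O(1/(np^2))$, uniformly in $k$.

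Given $\mathcal F_{k-1}$, the variable $D_k$ is a Gaussian quadratic form with mean zero and variance $\sigma_k^2$. Diagonalizing, it is distributed as $\sum_j\lambda_j(\xi_j^2-1)$, where the $\xi_j$ are i.i.d. standard normal and $2\sum_j\lambda_j^2=\sigma_k^2$. Its conditional fourth moment is therefore $3\sigma_k^4+48\sum_j\lambda_j^4\le15\sigma_k^4$. It follows that $\mathrm E[|D_k|^3]=O(p^{-3/2})$.

Fix $u\in\mathbb R$ and let $\varphi_k=\mathrm E[e^{\mathrm iu(D_1+\dots+D_k)}]$, with $\varphi_0=1$. Conditioning on $\mathcal F_{k-1}$ and expanding the exponentials, we obtain, uniformly in $k$,
$$
\big|\varphi_k-e^{-u^2v_k/2}\varphi_{k-1}\big|\le\frac{u^2}2\,\mathrm E\big[|\sigma_k^2-v_k|\big]+\frac{|u|^3}6\,\mathrm E\big[|D_k|^3\big]+\frac{u^4v_k^2}8=o(1/p).
$$
Iterating over $k=1,\dots,p$ gives $\varphi_p-\exp(-u^2\sum_kv_k/2)\to0$, and $\sum_kv_k\to1$ by (c). ∎

**Proof of Theorem 2.4.** Exchanging the two samples for those $n$ with $q_n>p_n$, we may assume that $p_n\to\infty$. Let $\mathcal F_0$ be generated by the $\mathbf V_i$. For $e=\{i,j\}$, put $a_{e,k}=a_e=\sqrt{2q}\,\mathbf V_i'\mathbf V_j$. Then $\mathrm E[a_e^2]=2$ and $\mathrm E[a_e^4]\le12$, and $a_e,a_f$ are independent when $e$ and $f$ are disjoint. By Lemma C.1,
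$$
\tilde I=\frac1{n\sqrt p}\sum_{e,k}a_e\,y_{e,k}=\frac{\sqrt p}n\sum_e a_e\,r_e\,\rho_e
$$
is asymptotically standard normal. The $\rho_e$ are uncorrelated, centred and independent of the $a_e$ and the $r_e$. Hence
$$
\mathrm E[(I_{\mathcal N}-\tilde I)^2]\le\mathrm E[(1-r_1r_2)^2]=2(1-m^2)\to0 .\qquad∎
$$

We treat the last two statistics together, sphericity playing the role of lag zero. For $e=\{s,t\}$, write $e\pm h=\{s\pm h,t\pm h\}$. Let $\delta_h=1$ if $h=0$, and $\delta_h=0$ otherwise. Define
$$
B_h=\sum_e\big(p\,\rho_{e-h}\rho_e-\delta_h\big),\qquad
\tilde B_h=\frac1p\sum_e\sum_{k\ne l}y_{e-h,k}\,y_{e,l},
$$
where both sums run over the pairs $e=\{s,t\}$ with $h<s<t\le n$.

**Lemma C.2.** *For every fixed $h\ge0$, $\mathrm E[(B_h-\tilde B_h)^2]=O(n^2/p)$.*

**Proof.** Write $B_h-\tilde B_h=\sum_e\Delta_e$, where
$$
\begin{aligned}
\Delta_e&=p\,\rho_{e-h}\rho_e-\delta_h-\frac1p\sum_{k\ne l}y_{e-h,k}\,y_{e,l}\\
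&=(1-r_{e-h}r_e)\,p\,\rho_{e-h}\rho_e+\frac1p\sum_{k=1}^p\big(y_{e-h,k}\,y_{e,k}-\delta_h\big).
\end{aligned}
$$
The first expression shows that the $\Delta_e$ are orthogonal. If $h=0$, then $\Delta_{\{s,t\}}$ is a function of $(\mathbf G_s,\mathbf G_t)$ with zero conditional mean given either argument, and distinct pairs share at most one index. If $h\ge1$, then $\Delta_{\{s,t\}}$ is odd in $\mathbf G_t$ and odd in $\mathbf G_{s-h}$. The first of these vectors does not enter $\Delta_{\{s',t'\}}$ when $t'<t$, and the second does not enter it when $s'>s$. Up to exchanging the two pairs, one of these cases always occurs.

The second expression shows that $\mathrm E[\Delta_e^2]=O(1/p)$. Indeed, its last term is an average of $p$ i.i.d. centred variables with bounded variance. In its first term, $r_{e-h}r_e$ is independent of $p\rho_{e-h}\rho_e$, whose second moment is at most $3$ by the Cauchy–Schwarz inequality. Moreover, $r_{e-h}r_e$ is a product of at most four independent factors of the form $r_i$ or $r_i^2$, at most two of which are squares. Therefore
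$$
\mathrm E[(1-r_{e-h}r_e)^2]\le1-2m^4+(1+2/p)^2=O(1/p).\qquad∎
$$

**Proof of Theorems 2.3 and 2.5.** Both statistics have the form $n^{-1}\sum_{h=0}^Hc_hB_h$, with bounded coefficients such that $4c_0^2+2\sum_{h\ge1}c_h^2\to4$. For $T_{\mathcal N}$, take $c_0=0$ and $c_h=\sqrt{2/H}\,n/(n-h)$. For $S_{\mathcal N}$, take $H=0$ and $c_0=\sqrt{(p+2)/(p-1)}$.

By Lemma C.2, we may replace each $B_h$ by $\tilde B_h$. Set $y_{f,k}=0$ when $f\not\subset\{1,\dots,n\}$. Grouping the terms according to the larger of their two coordinate indices gives
$$
\frac1n\sum_{h=0}^Hc_h\tilde B_h=\frac1{n\sqrt p}\sum_{e,k}a_{e,k}\,y_{e,k},
\qquad
a_{e,k}=\frac1{\sqrt p}\sum_{l<k}\sum_{h=0}^Hc_h\big(y_{e-h,l}+y_{e+h,l}\big),
$$
where $e$ again ranges over all pairs.

We apply Lemma C.1 with $\mathcal F_0$ trivial. Condition (a) holds because $\sqrt p\,a_{e,k}$ is a sum of fewer than $p$ i.i.d. centred variables with bounded fourth moment. Condition (b) holds because $a_{e,k}$ involves only those $\mathbf G_i$ whose index is within distance $H$ of an element of $e$. Finally, for all but $O(n)$ pairs $e$, orthonormality gives
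$$
\mathrm E[a_{e,k}^2]=\frac{k-1}p\Big(4c_0^2+2\sum_{h\ge1}c_h^2\Big).
$$
The exceptional pairs are negligible by (a). Since $(n^2p)^{-1}\binom n2\sum_{k=1}^p4(k-1)/p\to1$, condition (c) holds as well. ∎

## References

[1] Billingsley, P. (1995). *Probability and Measure*, 3rd ed. New York: Wiley.

[2] Diaconis, P. and Freedman, D. (1987). A dozen de Finetti-style results in search of a theory. *Ann. Inst. Henri Poincaré Probab. Stat.* **23** 397–423.

[3] Ebner, B., García-Portugués, E. and Verdebout, T. (2025). High-dimensional Sobolev tests on hyperspheres. arXiv:2501.10898.

[4] Grundmann, W. (2012). Limit theorems for radial random walks on Euclidean spaces of high dimensions. arXiv:1210.7090.

[5] Hájek, J. (1968). Asymptotic normality of simple linear rank statistics under alternatives. *Ann. Math. Statist.* **39** 325–346.

[6] Hallin, M. and Paindaveine, D. (2006). Semiparametrically efficient rank-based inference for shape. I. Optimal rank-based tests for sphericity. *Ann. Statist.* **34** 2707–2756.

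[7] Kabluchko, Z. and Marynych, A. (2022). Random walks in the high-dimensional limit I: The Wiener spiral. arXiv:2211.08538.

[8] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Berlin: Springer.

[9] Paindaveine, D. (2009). On multivariate runs tests for randomness. *J. Amer. Statist. Assoc.* **104** 1525–1538.

[10] Paindaveine, D. and Verdebout, T. (2016). On high-dimensional sign tests. *Bernoulli* **22** 1745–1769. arXiv:1311.3118.

[11] Rayleigh, Lord (1919). On the problem of random vibrations and random flights in one, two and three dimensions. *Phil. Mag.* **37** 321–346.

[12] Stam, A.J. (1982). Limit theorems for uniform distributions on spheres in high-dimensional Euclidean spaces. *J. Appl. Probab.* **19** 221–228.

[13] Taskinen, S., Kankainen, A. and Oja, H. (2003). Sign test of independence between two random vectors. *Statist. Probab. Lett.* **62** 9–21.

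[14] van der Vaart, A.W. (1998). *Asymptotic Statistics*. Cambridge: Cambridge Univ. Press.

[15] Zhao, P. and Feng, L. (2026). Note on high dimensional spatial-sign test for one sample problem. arXiv:2601.08736.
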